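\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\CC{{\mathcal C}}
\newcommand\II{{\mathcal I}}
\newcommand\TT{{\mathcal T}}
\newcommand\RRR{{\mathbb R}}
\newcommand\ZZZ{{\mathbb Z}}
\newcommand\cl{\mathrm{cl}}
\newcommand\ind{\mathrm{ind}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\diam{\mathrm{diam}}
\newcommand\dist{\mathrm{dist}}
\newcommand\iv{^{-1}}
\newcommand\CH{\mathrm{CH}}

\newenvironment{itemizz}{\begin{itemize}\setlength{\itemsep}{-1mm}}{\end{itemize}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conditions}[theorem]{Conditions}

\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\Box$\medskip}

\begin{document}

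\title{Inductive Dimensions of\\ Hereditarily Normal S-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming the Continuum Hypothesis, we construct a hereditarily normal, hereditarily separable continuum whose small and large inductive dimensions differ, and in which the finite sum theorem for the large inductive dimension fails.
\end{abstract}

\section{Introduction}
\label{sec-intro}
Spaces in this paper are Hausdorff. A \emph{compactum} is a compact space, and a \emph{continuum} is a connected compactum. We write ``HN'' for ``hereditarily normal'' and ``HS'' for ``hereditarily separable''. Our reference for the covering dimension $\dim$ and the inductive dimensions $\ind$ and $\Ind$ is Engelking \cite{ENG}. The main result is:

\begin{theorem}
\label{thm-main}
Assume $\CH$, and fix an integer $d \ge 2$. Then there is an HN and HS continuum $X$ such that:
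\begin{itemizz}
\item[1.] $\dim(X) = \ind(X) = d$ and $\Ind(X) = d+1$.
\item[2.] There are closed $F_0, F_1 \subseteq X$ with $\Ind(F_0) = \Ind(F_1) = d-1$ and $\Ind(F_0 \cup F_1) = d$.
\item[3.] $X \setminus P$ is perfectly normal for some countable $P \subseteq X$.
\end{itemizz}
\end{theorem}

This concerns the range of two basic theorems of dimension theory:
\begin{itemizz}
\item[(S)] $\Ind(F_0 \cup F_1) = \max(\Ind(F_0), \Ind(F_1))$ for all closed $F_0,F_1 \subseteq X$.
\item[(E)] $\ind(X) = \Ind(X)$.
\end{itemizz}
Both hold in compacta which are perfectly normal or hereditarily paracompact; see Dowker \cite{DOW} and \cite[\S\S 2.3, 2.4]{ENG}. In particular, our $X$ is not hereditarily Lindel\"of, so it is an S-space. Both can fail in general compacta. For (S), this is due to Lokutsievskii \cite{LOK} (see also Kotkin \cite{KOT}). For (E), it is Filippov's solution \cite{FIL} of a problem of Alexandroff.

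Between these lies the class of HN spaces, where much of the theory of $\Ind$ survives. Dowker \cite{DOW} derived the sum theorem in such a space from the monotonicity of $\Ind$ on open subspaces. Monotonicity can fail, by E.~Pol and R.~Pol \cite{PP}, and consistently even in HN compacta, by Fedorchuk \cite{FED}. Ivanov showed that the sum theorem for a related dimension, $\Ind_0$, can fail in HN compacta; see \cite[\S 2]{KRZ}. These examples do not decide (S) or (E). As far as we know, it has been open whether (S) holds in all HN spaces, and whether (E) holds in all HN compacta, with no counterexample under any set-theoretic hypothesis. Theorem \ref{thm-main} refutes both under $\CH$. Together with known consistency results, it yields:

\begin{corollary}
\label{cor-indep}
Each of \textup{(S)} and \textup{(E)}, asserted for all HN and HS compacta, is independent of ZFC. If a supercompact cardinal is consistent, the same is true with ``countably tight'' in place of ``HS''.
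\end{corollary}

Like the S-space of Hart and Kunen \cite{HK}, which follows earlier work of Fedorchuk, our space comes from an inverse limit of length $\omega_1$. One point is expanded at each step, and countably many sets are made to accumulate on the entire new fiber. The use of $\CH$ is that of the Kunen line \cite{JKR}. In \cite{HK}, making all perfect sets $G_\delta$ forces $\ind = \infty$. Here, we keep countably many closed sets from being $G_\delta$, but only because of countably many points; this preserves HN while leaving enough partitions of small dimension. We also borrow two classical ideas. From \cite{LOK} comes the use of two disjoint dense sets of permitted cut points. From \cite{FIL} comes the plan of making small partitions simple while forcing large ones to contain a counterexample to (S).

Sections \ref{sec-frames} and \ref{sec-base} build, in ZFC, the metrizable continuum from which the limit starts. Section \ref{sec-inv} describes the limit and shows that $X$ is HN and HS, and Section \ref{sec-dim} computes the dimensions.

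We do not know whether an HN compactum failing (S) or (E) exists in ZFC. By Corollary \ref{cor-indep}, one should not expect a countably tight one; see Section \ref{sec-rem}.

\section{On Frames}
\label{sec-frames}
Let $Q = [0,4]^2$. In the plane and in cubes we use the maximum norm. We shall fix a family $\CC = \bigcup_{k \ge 1} \CC_k$ of boundaries of squares with sides parallel to the axes. Its members are called \emph{frames}, and a point of $Q$ lying on two frames is a \emph{crossing}.

\begin{conditions}
Each $\CC_k$ is finite, and:
\begin{itemizz}
\item[F1.] No side of a frame is collinear with a side of $Q$ or of another frame.
\item[F2.] The frames in $\CC_k$ have diameter at most $1/k$, and the open squares which they bound cover $Q$.
\item[F3.] If $p$ is a crossing of two frames from $\bigcup_{j<k}\CC_j$, then $\CC_k$ contains a frame with center $p$, whose radius $r_k(p)$ strictly decreases with $k$. Every other $C \in \CC_k$ satisfies $\diam(C) \le \dist(p,C)/k$.
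\end{itemizz}
\end{conditions}

To get $\CC_k$, first put very small squares around the finitely many old crossings, and then cover the rest of $Q$ by still smaller ones. Each choice need only avoid finitely many lines. We call the frames with center $p$ provided by (F3) \emph{concentric} at $p$.

By (F1), distinct frames have finite intersection. A crossing $p$ is interior to $Q$ and lies on exactly two frames, which near $p$ are a horizontal and a vertical segment through $p$. Let $Q_0$ be the set of points of $Q$ which are not crossings. Since $Q \setminus Q_0$ is countable, $Q_0$ is connected, and meets every non-degenerate subcontinuum of $Q$ in a dense set.

\begin{definition}
A \emph{corner} at the crossing $p$ consists of an ordering $C_0,C_1$ of the two frames through $p$, and non-degenerate continua $h_0,h_1 \subseteq Q$ containing $p$, such that $h_1 \subseteq C_1$ and every point of $h_0$ lies on a frame which meets $C_0$ and is different from $C_1$.
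\end{definition}

For example, $h_0$ could be an arc of $C_0$. In general, it behaves like one:

\begin{lemma}
\label{lemma-direction}
Given a corner at $p$ and $j \in \{0,1\}$, suppose that the points $z_i \in h_j \setminus\{p\}$ converge to $p$ and lie on no frame concentric at $p$. Then every cluster point of $(z_i - p)/\|z_i - p\|$ is parallel to $C_j$ at $p$.
\end{lemma}
\begin{proof}
This is clear for points on $C_j$. So, assume that $j = 0$ and that each $z_i$ lies on a frame, other than $C_0$ and $C_1$, which meets $C_0$. These frames miss $p$, so each is used finitely often, and they come from $\CC_{k_i}$ with $k_i \to \infty$. By (F3), $\dist(z_i,C_0) \le \|z_i - p\|/k_i$ for large $i$.
\end{proof}

In the next proof we use ``boundary bumping'': if $A$ is a proper subset of a continuum, and $A$ is open or closed, then the closure of each component of $A$ meets $\partial A$.

\begin{lemma}
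\label{lemma-find-corner}
Let $\Lambda \subseteq Q$ be a continuum with $\diam(\Lambda) > 1$, and assume that all but countably many points of $\Lambda$ lie on frames. Then there is a corner with $h_0, h_1 \subseteq \Lambda$.
\end{lemma}
\begin{proof}
Call a non-degenerate subcontinuum of $\Lambda$ \emph{bent} iff it is contained in no frame; so $\Lambda$ is bent. Let $\Lambda'$ be the closed set of those $z \in \Lambda$ all of whose neighborhoods contain bent continua.

We first show that each $z \in \Lambda \setminus \Lambda'$ has a neighborhood in $\Lambda$ contained in a frame. Fix a small closed disc $O$ with center $z$ containing no bent continuum. Every point of $\Lambda$ near $z$ lies on a subcontinuum of $\Lambda \cap O$ which reaches $\partial O$. These continua lie in frames, and by (F2) in finitely many frames. If no neighborhood of $z$ lies in one frame, then two different frames contain such continua coming arbitrarily close to $z$. Passing to Hausdorff limits, each of the two contains a non-degenerate subcontinuum of $\Lambda \cap O$ through $z$. The union of these is bent, a contradiction.

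Call this frame $C(z)$. It is unique, since $\Lambda$ has no isolated points, and it is a locally constant function of $z \in \Lambda\setminus\Lambda'$. Thus every bent continuum meets $\Lambda'$. By the Baire Category Theorem, there are an open $O$ and a set $C_0$, which is a frame or a singleton, with $\emptyset \ne \Lambda' \cap O \subseteq C_0$. Fix a bent $\Gamma \subseteq O$. Then $\Gamma$ meets $C_0$ and is not contained in it. For $z \in \Gamma \setminus C_0$, the component of $z$ in $\Gamma \setminus C_0$ lies in $C(z)$ and its closure meets $C_0$; so $C(z)$ meets $C_0$. In particular, if $C_0$ is a singleton then it is contained in a frame, and we replace it by that frame.

Let $C_1$ be any value of $C(z)$ on $\Gamma \setminus C_0$. Put $G = \{z \in \Gamma\setminus C_0 : C(z) = C_1\}$ and $R = \Gamma \setminus G$. Then $G$ is clopen in $\Gamma \setminus C_0$, so $R$ is closed and $R \cap \overline G$ is a subset of the finite set $C_0 \cap C_1$. Let $h_0$ be the component in $R$ of some point of $\Gamma \setminus C_1$. Then $h_0$ contains a point $p \in R \cap \overline G$, so it is non-degenerate. Every component of $\overline G$ also meets $R \cap \overline G$, so $\overline G$ has finitely many components. Since $p$ is not isolated in $\overline G$, its component $h_1$ in $\overline G$ is non-degenerate.
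\end{proof}

\section{The Base Continuum}
\label{sec-base}
We shall replace each crossing by a circle, obtaining a space $M$, and then blow up countably many points of these circles, obtaining a space $N$.

For each crossing $p$, fix a decreasing homeomorphism from $(0,\infty)$ onto $\RRR$ which takes each $r_k(p)$ to $\sqrt k$. For $z \ne p$, let $\rho_p(z)$ be its value at $\|z-p\|$, and let $e_p(z) \in \RRR/\ZZZ$ be $\rho_p(z)$ modulo $1$. Let $M$ be the closure of $\{(z, \langle e_p(z) \rangle_p) : z \in Q_0\}$ in the product of $Q$ with countably many circles. The projection $M \to Q$ is one-to-one over $Q_0$. Its fiber over a crossing $p$ is a circle $J_p$, whose points we write as $(p,x)$ with $x \in \RRR/\ZZZ$, or just as $x$.

For the two frames $C$ through $p$, choose disjoint countable dense sets $D_{p,C} \subseteq J_p$. They are to contain no $\sqrt k$ (modulo $1$), and no $e_p(p')$ for a crossing $p' \ne p$. Let $D_p$ be their union.

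Fix $x \in D_p$, represented by a real in $[0,1)$. For $i \ge 1$, choose $\delta_i \in (0,1/4)$ so that $\delta_i \to 0$ and $[x+i-\delta_i, x+i+\delta_i]$ contains no $\sqrt k$. The $i^{\rm th}$ \emph{window} of $x$ is $\{z \in Q : |\rho_p(z) - x - i| \le \delta_i\}$. So, windows miss the frames concentric at $p$, and their preimages in $M$ converge to $(p,x)$.

On a small closed neighborhood $O$ of $(p,x)$ in $M$, let $t = e_p - x$, taken in $[-1/4,1/4]$, and let $z$ denote the projection to $Q$. Let $\langle v_i : i \ge 1\rangle$ list the rationals of $[0,1]$. On $O \setminus \{(p,x)\}$, define:
\begin{itemizz}
\item[] $u = t/\delta_i$ over the $i^{\rm th}$ window, and $u = \mathrm{sgn}(t)$ elsewhere;
\item[] $\zeta = (1-|u|)(z-p)/\|z-p\|$ over the windows, and $\zeta = 0$ elsewhere;
\item[] $v = v_i$ over the $i^{\rm th}$ window, and $v = |\sin(1/t)|$ on $J_p$.
\end{itemizz}
Each of these is continuous on a closed subset of $M \setminus \{(p,x)\}$. By the Tietze Extension Theorem, they extend to a continuous map
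\[
\lambda_{p,x} = (u,\zeta,v) : M \setminus \{(p,x)\} \to [-1,1] \times [-1,1]^2 \times [0,1] \ \ .
\]

Let $N$ be the closure of the graph over $Q_0$ of all the $\lambda_{p,x}$ together, and let $q : N \to M$ and $\pi : N \to Q$ be the projections. Then $N$ is a metrizable continuum; we call its points \emph{sites}. The fibers of $q$ are singletons, except for the sets $\Sigma_{p,x} = q\iv\{(p,x)\}$ with $x \in D_p$. So we may view $Q_0$ and each $J_p \setminus D_p$ as subsets of $N$. A site in $\Sigma_{p,x}$ is determined by its coordinates $(u,\zeta,v)$, and satisfies $\|\zeta\| = 1 - |u|$. Since $\Sigma_{p,x}$ varies in only one factor of a countable product, the $\Sigma_{p,x}$ form a \emph{null family}: for each $\varepsilon > 0$, only finitely many have diameter greater than $\varepsilon$.

\begin{definition}
The \emph{weight} $w(s)$ of a site $s$ is:
\begin{itemizz}
\item[] $d$, if $\pi(s)$ lies on no frame;
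\item[] $0$, if $\pi(s)$ lies on exactly one frame;
\item[] $0$, if $s \in \Sigma_{p,x}$, where $x \in D_{p,C}$, $u(s) = 0$, and $\zeta(s)$ is parallel to $C$ at $p$;
\item[] $d-1$, for all other sites over crossings.
\end{itemizz}
\end{definition}

A \emph{cut} of a compactum is a pair $(H,H')$ of closed sets which cover it. Its \emph{seam} is $H \cap H'$, and it \emph{separates} $A$ from $B$ iff $A \cap H' = B \cap H = \emptyset$. The seams of such cuts are exactly the partitions between $A$ and $B$.

For $A \subseteq Q$, let $\widehat A$ be the closure of $A \cap Q_0$ in $N$. The closed inside $A$ and the closed outside $A'$ of a square give a cut $(\widehat A, \widehat{A'})$ of $N$. When the square is bounded by the frame $C$, we call the seam $Z_C$. Note that $\widehat{C} \subseteq Z_C \subseteq \pi\iv(C)$. Also, if $s \in Z_C \cap \Sigma_{p,x}$, then $\zeta(s)$ is parallel to $C$ (possibly $0$), because it lies in both closed half-planes.

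\begin{lemma}
\label{lemma-base-cuts}
Let $b$ be a fiber of $q$, and let $B \subseteq N$ be closed and disjoint from $b$. For each of the following, some cut with seam $S$ separates $b$ from $B$ and satisfies it.
\begin{itemizz}
\item[1.] $S$ is covered by the sets $Z_C$ for a disjoint family of frames $C$, together with at most two sites from some $J_p \setminus D_p$, where $p$ is on none of these frames.
\item[2.] $S \cap \bigcup_{C} Z_C$ is countable.
\item[3.] For one frame $C$, given in advance, $S \cap Z_C$ consists of sites of weight $0$, and meets only countably many fibers of $q$.
\end{itemizz}
\end{lemma}
\begin{proof}
Call the boundary of a square \emph{generic} iff it contains no crossing and meets each frame in a finite set. With the center fixed, this holds for all but countably many radii. If $b = \{z\}$ with $z \in Q_0$, use a small frame surrounding $z$ for (1), and a small generic square around $z$ for (2) and (3).

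Now let $b = q\iv\{(p,x)\}$. Take reals $a < x < a'$ close to $x$, sequences with $a_i - i \to a$ and $a'_i - i \to a'$, and a large $i_0$. Let $A$ be the union of the annuli $\{z : a_i \le \rho_p(z) \le a_i'\}$ for $i \ge i_0$, and let $A'$ be the complement of the union of their interiors. Then $(\widehat A,\widehat{A'})$ separates $b$ from $B$. Its seam lies over the boundary squares of the annuli and the two points $(p,a),(p,a')$.

For (1), take $a,a' \notin D_p$, and take all $a_i,a_i'$ of the form $\sqrt k$; this is possible since $\sqrt{k+1} - \sqrt k \to 0$. The boundary squares are then concentric frames. For (2), take $a,a' \notin D_p$, $a_i = a+i$, and $a_i' = a'+i$, so that all the boundary squares are generic.

For (3), if $p \notin C$ then $S \cap Z_C = \emptyset$ for large $i_0$. If $p \in C$, take $a,a' \in D_{p,C}$, $a_i = a+i$, and $a_i' = a'+i$. Each boundary square meets $C$ in two points, and these are not crossings, by the choice of $D_p$. In $\Sigma_{p,a}$, we have $u \ge 0$ on $\widehat A$ and $u \le 0$ on $\widehat{A'}$. So, the sites in $S \cap Z_C \cap \Sigma_{p,a}$ have $u = 0$ and $\zeta$ parallel to $C$, and hence weight $0$. The same argument applies to $a'$.
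\end{proof}

Thus, a single frame can be cut at sites of weight $0$. The next lemma will show that a corner cannot.

\begin{lemma}
\label{lemma-base-corner}
Given a corner at $p$, let $Z = \widehat{h_0} \cup \widehat{h_1}$. Then $J_p \setminus D_p \subseteq Z$. Also, for each $x \in D_p$ and $v \in [0,1]$, there is a continuum $R_v \subseteq Z \cap \Sigma_{p,x}$ which contains $(-1,0,v)$ and $(1,0,v)$, and all of whose sites have last coordinate $v$ and weight $d-1$.
\end{lemma}
\begin{proof}
The first statement holds because $\rho_p$ takes all large values on $h_1$. For the second, fix $j$ with $x \in D_{p,C_{1-j}}$. For large $i$, $h_j$ contains a continuum $\gamma_i$ which lies in the $i^{\rm th}$ window of $x$ and meets both of its boundary squares. Over the window, $\lambda_{p,x}$ depends only on the point of $Q$, and $\lambda_{p,x}(\gamma_i)$ is a continuum from $(-1,0,v_i)$ to $(1,0,v_i)$ with constant last coordinate. Pass to a subsequence on which $v_i \to v$ and these continua converge, and let $R_v$ be the limit. Then $R_v \subseteq \widehat{h_j} \cap \Sigma_{p,x}$, since $Q_0$ is dense in each $\gamma_i$. By Lemma \ref{lemma-direction}, $\zeta$ is parallel to $C_j$ on $R_v$. Where $u = 0$ we have $\zeta \ne 0$, so $\zeta$ is not parallel to $C_{1-j}$. Hence no site of $R_v$ has weight $0$.
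\end{proof}

\section{The Inverse Limit}
\label{sec-inv}
Assume $\CH$. List the sites of positive weight, without repetition, as $\langle s_\alpha : \alpha < \omega_1 \rangle$, and let $T_\alpha = [0,1]^{w(s_\alpha)}$. We shall expand each $s_\alpha$ to the cube $T_\alpha$, and then collapse each $\Sigma_{p,x}$ back to a point.

For $\alpha \le \omega_1$, the underlying set of $Y_\alpha$ is $N \cup \bigcup_{\xi < \alpha} \{s_\xi\} \times T_\xi$, with $(s_\xi,0)$ identified with $s_\xi$. For $\alpha \le \beta$, the map $\sigma^\beta_\alpha : Y_\beta \to Y_\alpha$ sends $(s_\xi,y)$ to $s_\xi$ when $\alpha \le \xi < \beta$, and fixes all other points. We write $f$ for each $\sigma^\beta_0$. The \emph{blocks} of $Y_\alpha$ are the sets $\Sigma_{p,x}$ and the singletons of the remaining points. Let $b_\alpha$ be the block containing $s_\alpha$.

\begin{definition}
A closed $S \subseteq Y_\alpha$ is \emph{thin} iff it is a union of countably many closed \emph{pieces} such that no block meets two pieces, and each piece is one of:
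\begin{itemizz}
\item[] a subset of some $f\iv(Z_C)$;
\item[] a subset of some $f\iv\{s\}$ with $w(s) < d$;
\item[] a subset of dimension less than $d$ of some $\{s_\xi\} \times (T_\xi \setminus \{0\})$, with $\xi < \alpha$.
\end{itemizz}
A cut is \emph{thin} iff its seam is.
\end{definition}

Closed subsets of thin sets will be thin, and so will their preimages under the $\sigma^\beta_\alpha$.

List all countable subsets of $Y_{\omega_1}$ as $\langle E_\xi : \xi < \omega_1\rangle$. The following countably many subsets of $Y_\alpha$ are \emph{active} at $\alpha < \omega_1$:
\begin{itemizz}
\item[a.] Each $E_\xi \subseteq Y_\alpha$ with $\xi < \alpha$ which has at most one point in each block and satisfies $s_\alpha \in \cl(f(E_\xi)) \setminus f(E_\xi)$.
\item[b.] One sequence in $Q_0 \setminus \{s_\alpha\}$ converging to $s_\alpha$ in $N$.
\item[c.] If $s_\alpha \in J_p \setminus D_p$, two sequences in $J_p \setminus (D_p \cup \{s_\xi : \xi \le \alpha\})$ converging to $s_\alpha$ in $N$, one from each side.
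\end{itemizz}

\begin{conditions}
We obtain compact topologies on the $Y_\alpha$ and continuous maps $\varphi_\alpha : Y_\alpha \setminus \{s_\alpha\} \to T_\alpha$ such that:
\begin{itemizz}
\item[C1.] $Y_0 = N$, and for limit $\gamma$, $Y_\gamma$ is the inverse limit of the earlier $Y_\alpha$.
\item[C2.] If $\varphi_\alpha$ is extended to $Y_{\alpha+1}$ by $\varphi_\alpha(s_\alpha,y) = y$, then $(\sigma^{\alpha+1}_\alpha, \varphi_\alpha)$ embeds $Y_{\alpha+1}$ into $Y_\alpha \times T_\alpha$.
\item[C3.] $\varphi_\alpha = \sum_{m \in \omega} \psi_m \, y_m/(m+1)$ on $Y_\alpha \setminus \{s_\alpha\}$. Here $y_m \in T_\alpha$, and $\psi_m : Y_\alpha \to [0,m+1]$ is continuous, constant on blocks, and zero off a closed set $W_m$. The $W_m$ are pairwise disjoint unions of blocks, miss $b_\alpha$, and converge to $s_\alpha$.
\item[C4.] There are $x_m \in W_m$ with $\psi_m(x_m) = m+1$ such that for each active $E$, every point of $T_\alpha$ is a cluster point of $\langle y_m : x_m \in E\rangle$.
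\item[C5.] For $1 \le j \le m$, a thin cut of $Y_\alpha$ separates $\{\psi_m \ge j + \frac12\}$ from $\{\psi_m \le j - \frac12\}$.
\item[C6.] For each open $O \supseteq b_\alpha$ and all large $m$, a thin cut of $Y_\alpha$ separates $b_\alpha \cup \bigcup_{i \ge m} W_i$ from $(Y_\alpha \setminus O) \cup \bigcup_{i<m} W_i$.
\item[C7.] For $\alpha \le \omega_1$, each block of $Y_\alpha$ is separated by a thin cut from each closed set disjoint from it.
\end{itemizz}
\end{conditions}

The objects in (C3 -- C6) depend on $\alpha$, of course. The image in (C2) is the union of the graph of $\varphi_\alpha$ and $\{s_\alpha\} \times T_\alpha$, so it is compact. Thus $Y_\alpha$ is a metrizable compactum for $\alpha < \omega_1$.

By (C3), $\varphi_\alpha$ is constant on blocks and vanishes on $b_\alpha$. By induction, then, the blocks of $Y_\alpha$ are exactly the fibers of the continuous map whose coordinates are $q \circ f$ and the $\varphi_\xi \circ \sigma^\alpha_{\xi+1}$, for $\xi < \alpha$. So the space $X_\alpha$ of blocks is a compactum, and $X_\gamma$ is the inverse limit of the earlier $X_\alpha$ when $\gamma$ is a limit. Consequently, (C7) is preserved at limits. It holds for $\alpha = 0$ by Lemma \ref{lemma-base-cuts}(1). The next two lemmas handle the successor step.

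\begin{lemma}
If $\alpha < \omega_1$ and $Y_\alpha$ satisfies \textup{(C7)}, then we can achieve \textup{(C3 -- C6)} for $\alpha$.
\end{lemma}
\begin{proof}
Fix a metric on $Y_\alpha$. Choose the $y_m$, and assign an active set to each $m$, so that the $y_m$ assigned to any one active set cluster everywhere in $T_\alpha$. Each active set contains points from distinct blocks whose $f$-images converge to $s_\alpha$. These blocks converge to $s_\alpha$ in $Y_\alpha$, because the $\Sigma_{p,x}$ form a null family in $N$ and $f\iv\{s_\alpha\} = \{s_\alpha\}$ in $Y_\alpha$.

At step $m$, choose a thin cut $(K_m,K_m')$ separating $b_\alpha$ from $\bigcup_{i<m} W_i$ and from the points at distance at least $2^{-m}$ from $b_\alpha$. Then choose $x_m$ in the set assigned to $m$ so that its block lies within $2^{-m}$ of $s_\alpha$ and misses $b_\alpha \cup K'_0 \cup \dots \cup K'_m$. Let $W_m$ be a closed neighborhood of this block which is a union of blocks and has the same properties. The cuts $(K_m,K_m')$ witness (C6).

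To get $\psi_m$, let $c : Y_\alpha \to X_\alpha$ be the quotient map, and let $O_0$ be an open neighborhood of $c(x_m)$ with $c\iv(O_0) \subseteq W_m$. For $j = 1,\dots,m$, choose a thin cut $(H_j,H_j')$ separating the block of $x_m$ from $Y_\alpha \setminus c\iv(O_{j-1})$, and let $O_j = X_\alpha \setminus c(H_j')$. Then $c(x_m) \in O_j \subseteq c(H_j) \subseteq O_{j-1}$. Put $H_{m+1} = \{x_m\}$. For $0 \le j \le m$, take a continuous $\theta_j : X_\alpha \to [0,1]$ which is $1$ on $c(H_{j+1})$ and $0$ off $O_j$. Let $\psi_m = (\theta_0 + \dots + \theta_m) \circ c$. Then $\psi_m \ge j$ on $H_j$ and $\psi_m \le j$ on $H_j'$, which gives (C5).
\end{proof}

We state the second lemma for an arbitrary family of cuts, since it will be used again.

\begin{lemma}
\label{lemma-step}
Assume \textup{(C2,C3)} for $\alpha$. Let $\TT$ be a family of cuts of $Y_\alpha$ such that \textup{(C5,C6,C7)} hold for $\alpha$ with ``member of $\TT$'' in place of ``thin cut''. Then each block $b$ of $Y_{\alpha+1}$ is separated from each closed $B$ disjoint from it by a cut whose seam is covered by countably many closed sets such that:
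\begin{itemizz}
\item[1.] No block meets two of them.
\item[2.] Each is either the preimage of the seam of a member of $\TT$, or a subset of $\{s_\alpha\} \times (T_\alpha \setminus \{0\})$ of dimension less than $w(s_\alpha)$.
\end{itemizz}
\end{lemma}
\begin{proof}
Write $\sigma = \sigma^{\alpha+1}_\alpha$, and let $(H_{m,j},H'_{m,j}) \in \TT$ be as in (C5), with seam $S_{m,j}$. Then $S_{m,j} \subseteq \{|\psi_m - j| < \frac12\}$, so no block meets two of these seams. Put $H_{m,0} = H'_{m,m+1} = Y_\alpha$. For fixed $m$, call the sets $H_{m,j} \cap H'_{m,j+1}$, for $0 \le j \le m$, the \emph{layers}. They cover $Y_\alpha$, and two of them meet only within some $S_{m,j}$. On layer $j$ we have $|\psi_m - j| < 2$, and layer $j$ lies in $W_m$ when $j \ge 1$.

Suppose that we are given $m_0 \in \omega$ and a cut $(G,G')$ of $T_\alpha$ with $0 \notin G$ and $\dim(G \cap G') < w(s_\alpha)$. Let $A_m$ be the union of the layers $j$ with $j y_m/(m+1) \in G$, and let $A_m'$ be the union of the other layers. Define
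\[
H = (\{s_\alpha\} \times G) \cup \bigcup_{m \ge m_0} A_m \ , \qquad
H' = (\{s_\alpha\} \times G') \cup \Big( \bigcap_{m \ge m_0} A'_m \setminus \{s_\alpha\} \Big) \ .
\]
Now $\varphi_\alpha$ is within $2/(m+1)$ of $G$ on $A_m$, and within $2/(m+1)$ of $G'$ on $A_m' \cap W_m$. At points of $Y_\alpha \setminus \{s_\alpha\}$ outside all the $W_m$, it equals $0 \in G'$. Since the $W_m$ converge to $s_\alpha$, it follows that $H$ and $H'$ are closed in $Y_{\alpha+1}$. So $(H,H')$ is a cut, and its seam is covered by $\{s_\alpha\} \times (G \cap G')$ and the $S_{m,j}$ for $m \ge m_0$.

There are three cases. If $b$ misses $\{s_\alpha\} \times T_\alpha$, then $b$ is a block of $Y_\alpha$ disjoint from $\sigma(B)$, and we use the preimage of a member of $\TT$. If $b = \{(s_\alpha,y)\}$ with $y \ne 0$, we use $(H,H')$, where $G$ is a small box around $y$, $G'$ is the closure of its complement, and $m_0$ is large.

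Finally, let $b = b_\alpha$. There are open $O \supseteq b_\alpha$ in $Y_\alpha$ and $O' \ni 0$ in $T_\alpha$ such that $\sigma\iv(O) \cap \varphi_\alpha\iv(O')$ misses $B$. Let $G' \subseteq O'$ be a small box at $0$, and let $G$ be the closure of its complement. Take $m_0$ large, and let $(K,K') \in \TT$ be as in (C6) for $O$ and $m_0$. Then the cut
\[
\big( \sigma\iv(K) \cap H' \, , \ \sigma\iv(K') \cup H \big)
\]
separates $b$ from $B$, because $K$ misses $W_i$ for $i < m_0$. Its seam is covered by $\sigma\iv(K \cap K')$ and the seam of $(H,H')$. Since $K \cap K'$ misses $b_\alpha$ and every $W_i$, (1) holds.
\end{proof}

Taking $\TT$ to be the family of thin cuts gives (C7) for $\alpha + 1$. This completes the construction.

Let $Y = Y_{\omega_1}$ and $X = X_{\omega_1}$, let $c : Y \to X$ be the quotient map, and let $g : X \to M$ be given by $g \circ c = q \circ f$. The fibers of $f : Y \to N$ are cubes or points, so $Y$ and $X$ are continua. Let $P$ be the countable set of points $c(\Sigma_{p,x})$. If $w(s) > 0$, we call $I_s = c(f\iv\{s\})$ the \emph{whisker} at $s$; it is a copy of $[0,1]^{w(s)}$.

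Choose one point from each block of $Y$. For $a \in X$, let $\ell(a) \in N$ be the $f$-image of the point chosen from $c\iv\{a\}$. The function $\ell$ is not continuous, but $q \circ \ell = g$.

\begin{lemma}
\label{lemma-saturate}
\ \begin{itemizz}
\item[1.] Every $A \subseteq X$ has a countable subset whose closure contains $I_s$ for all but countably many $s \in \cl(\ell(A))$ of positive weight.
\item[2.] If $K \subseteq X$ is closed, $s \in J_p \setminus D_p$, and $g(K)$ contains a non-degenerate interval of $J_p$ with endpoint $s$, then $I_s \subseteq K$.
\end{itemizz}
\end{lemma}
\begin{proof}
By (C4), if $E$ is active at $\alpha$, then the closure in $Y_{\alpha+1}$ of any cofinite subset of $E$ contains $\{s_\alpha\} \times T_\alpha$. The closed map $\sigma^{\omega_1}_{\alpha+1}$ is one-to-one over this cube. So, a closed subset of $Y$ contains the cube whenever its image in $Y_{\alpha+1}$ contains all but finitely many points of $E$.

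For (2), apply this to $c\iv(K)$ and an active sequence of type (c). For (1), take a countable $A_0 \subseteq A$ with $\ell(A_0)$ dense in $\ell(A)$, and let $E = E_\xi$ be the set of points chosen from the blocks in $A_0$. For all but countably many $\alpha$, we have $\xi < \alpha$, $E \subseteq Y_\alpha$, and $s_\alpha \notin f(E)$. For these $\alpha$, $E$ is active whenever $s_\alpha \in \cl(\ell(A))$.
\end{proof}

\begin{lemma}
\label{lemma-HN}
$X$ is HS and HN, and $X \setminus P$ is perfectly normal.
\end{lemma}
\begin{proof}
Let $X^0$ be the set of $a \in X \setminus P$ with $w(\ell(a)) = 0$. The closed map $g$ is one-to-one over $g(X^0)$, so $X^0$ is second countable. Call a set \emph{small} iff it is covered by $P$, $X^0$, and countably many whiskers. Small sets have countable networks, so they are separable and Lindel\"of. By Lemma \ref{lemma-saturate}(1), each $A \subseteq X$ has a countable subset whose closure contains all but a small part of $A$. Thus $X$ is HS.

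Next, we show that for each closed $K \subseteq X$:
\begin{itemize}
\item[$(*)$] $X \setminus K$ is a countable union of open sets $O$ such that $\overline O \cap K$ is a finite subset of $P$.
\end{itemize}
Let $Z = \cl(\ell(K))$. For each $V$ from a countable base for $N$ with $\overline V \cap Z = \emptyset$, let $V^*$ be the open set of all $a \in X$ with $c\iv\{a\} \subseteq f\iv(V)$. Then $V^* \cap K = \emptyset$ and $\overline{V^*} \subseteq c(f\iv(\overline V))$. So any point of $\overline{V^*} \cap K$ is of the form $c(\Sigma_{p,x})$, where $\Sigma_{p,x}$ meets both $\overline V$ and $Z$. There are finitely many such points, since the $\Sigma_{p,x}$ form a null family. The $V^*$ cover all $a \notin P$ with $\ell(a) \notin Z$. By Lemma \ref{lemma-saturate}(1), the rest of $X \setminus K$ is small, so it is covered by countably many open sets whose closures miss $K$. This proves $(*)$.

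By $(*)$, each open subset of $X \setminus P$ is a countable union of open sets whose closures in $X \setminus P$ it contains. Hence $X \setminus P$ is perfectly normal.

Finally, let $A,B \subseteq X$ be separated, and apply $(*)$ with $K = \overline B$. For each of the resulting sets $O$, the finite set $\overline O \cap B$ misses $\overline A$, so we may remove from $O$ a closed neighborhood of it which misses $A$. Thus $A$ is covered by open sets $U_n$, for $n \in \omega$, whose closures miss $B$. Likewise, $B$ is covered by open sets $V_n$ whose closures miss $A$. Then $\bigcup_n (U_n \setminus \bigcup_{i \le n} \overline{V_i})$ and $\bigcup_n (V_n \setminus \bigcup_{i \le n} \overline{U_i})$ are disjoint neighborhoods of $A$ and $B$.
\end{proof}

\section{The Dimensions}
\label{sec-dim}
For a frame $C$, let $X_C = c(f\iv(Z_C))$; this is closed in $X$. We use the following theorem of Dowker \cite{DOW} (or, see \cite[\S 2.2]{ENG}):

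\begin{theorem}
\label{thm-dowker}
If an HN space is a union of countably many pairwise disjoint closed sets, each with $\Ind \le n$, then it has $\Ind \le n$.
\end{theorem}

Call a set \emph{$n$-simple} iff it is covered by countably many metrizable compacta of dimension at most $n$. An $n$-simple compactum has a countable network, so it is metrizable, and then has $\Ind \le n$ by the countable sum theorem.

Observe that if a cut $(H,H')$ of $Y$ separates $c\iv(A)$ from $c\iv(B)$, then $c(H) \cap c(H')$ is a partition in $X$ between $A$ and $B$. It is the union of $c(H \cap H')$ and a subset of $P$.

\begin{lemma}
\label{lemma-ideal}
Let $\II$ be a $\sigma$-ideal of subsets of $X$ which contains all singletons and, for each whisker $I_s$, all compact subsets of $I_s$ of dimension less than $w(s)$. Assume that each fiber of $q$ is separated from each closed set disjoint from it by a cut of $N$ whose seam $S$ satisfies $c(f\iv(S)) \in \II$. Then between any two disjoint closed subsets of $X$ there is a partition in $\II$.
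\end{lemma}
\begin{proof}
Let $\TT_\alpha$ be the family of cuts of $Y_\alpha$ whose seam $S$ satisfies $c((\sigma^{\omega_1}_\alpha)\iv(S)) \in \II$. Suppose that (C7) holds for $\TT_\alpha$. If finitely many $(H_i,H_i')$ are in $\TT_\alpha$, then so is $(\bigcup_i H_i, \bigcap_i H_i')$. So, by compactness, every closed union of blocks is separated by a member of $\TT_\alpha$ from each closed set disjoint from it. When $\alpha < \omega_1$, this gives (C5) and (C6) for $\TT_\alpha$, and Lemma \ref{lemma-step} then gives (C7) for $\TT_{\alpha+1}$. Since (C7) is assumed for $\TT_0$ and is preserved at limits, it holds for $\TT_{\omega_1}$. Now apply the observation above.
\end{proof}

\begin{lemma}
\label{lemma-upper}
\ \begin{itemizz}
\item[1.] $\Ind(X_C) \le d-1$ for every frame $C$.
\item[2.] $\ind(X) \le d$.
\item[3.] $\Ind(L) \le d$ whenever $L \subseteq X$ is closed and $L \setminus \bigcup_C X_C$ is $(d-1)$-simple.
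\item[4.] $\Ind(X) \le d+1$.
\end{itemizz}
\end{lemma}
\begin{proof}
For (1), let $\II$ consist of the sets whose intersection with $X_C$ is $(d-2)$-simple. A whisker $I_s$ has dimension $d-1$ if $s \in Z_C$, and meets $X_C$ in at most one point otherwise. For a seam $S$ as in Lemma \ref{lemma-base-cuts}(3), $c(f\iv(S)) \cap X_C$ is countable. So Lemma \ref{lemma-ideal} applies, and gives partitions in $X_C$ with $\Ind \le d-2$.

For (2), by (C7) there is, between a point and a closed set not containing it, a partition $L$ which is the union of the image of a thin set and a countable set. The images of the pieces are closed and pairwise disjoint. Each has $\Ind \le d-1$, either by (1) or because it is metrizable of dimension less than $d$. Treating the remaining points as singletons, we get $\Ind(L) \le d-1$ from Lemma \ref{lemma-HN} and Theorem \ref{thm-dowker}.

For (3), let $\II$ consist of the sets whose intersection with $\bigcup_C X_C$ is $(d-1)$-simple. Lemma \ref{lemma-ideal} applies by Lemma \ref{lemma-base-cuts}(2), since sites over frames have weight less than $d$. The partitions which it provides meet $L$ in $(d-1)$-simple compacta.

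For (4), by compactness, between any two disjoint closed sets there is a partition contained in a finite union of the partitions used for (2). It satisfies the hypothesis of (3).
\end{proof}

We now turn to the lower bounds.

\begin{lemma}
\label{lemma-lower}
Given a corner at $p$, let $L \subseteq X$ be a closed set which contains $I_s$ for all but countably many $s \in \widehat{h_0} \cup \widehat{h_1}$ of positive weight. Then $\Ind(L) \ge d$.
\end{lemma}
\begin{proof}
Replacing $L$ by $L \cap g\iv(J_p)$, we may assume that $g(L) \subseteq J_p$, and consider only sites over $p$. By Lemma \ref{lemma-base-corner}, $g(L) = J_p$. Suppose that $\Ind(L) \le d-1$. Separating the preimages of two points of $J_p$, we get a cut $(L_1,L_2)$ of $L$ with $\Ind(L_1 \cap L_2) \le d-2$ such that neither $g(L_i)$ is all of $J_p$. Let $Z_i = \cl(\ell(L_i))$, so that $q(Z_i) = g(L_i)$. Since $L_1 \cap L_2$ contains no whisker, Lemma \ref{lemma-saturate}(1) implies:
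\begin{itemize}
\item[$(\dagger)$] Only countably many sites in $Z_1 \cap Z_2$ have positive weight.
\end{itemize}

In particular, $g(L_1) \cap g(L_2)$ is countable. So the sets $U_1 = J_p \setminus g(L_2)$ and $U_2 = J_p \setminus g(L_1)$ are disjoint, open, and non-empty, and have dense union. The closed set $\overline{U_1} \cap \overline{U_2}$ is non-empty and countable, so it has an isolated point $x$. Each sufficiently short open interval with endpoint $x$ lies in one $\overline{U_i}$ and misses the other. The two sides of $x$ cannot give the same $i$, since $x \in \overline{U_1} \cap \overline{U_2}$. By symmetry, say that $g(L_1)$ contains an interval to the left of $x$, and $g(L_2)$ an interval to the right.

If $x \notin D_p$, then $I_x \subseteq L_1 \cap L_2$ by Lemma \ref{lemma-saturate}(2), a contradiction.

So $x \in D_p$. Just to the left of $x$ on $J_p$, we have $\lambda_{p,x} = (-1,0,|\sin(1/t)|)$, and all points there which are not in $D_p$ belong to $Z_1$. Hence $Z_1$ contains the sites $(-1,0,v) \in \Sigma_{p,x}$ for all $v \in [0,1]$. In the same way, $Z_2$ contains all the $(1,0,v)$. Take the continua $R_v$ of Lemma \ref{lemma-base-corner}. All but countably many $s \in R_v$ have $I_s \subseteq L$, and so are in $\ell(L)$. These $s$ are dense in $R_v$, so $R_v \subseteq Z_1 \cup Z_2$. Since $R_v$ is connected, it meets $Z_1 \cap Z_2$. But the $R_v$ are pairwise disjoint and consist of sites of positive weight, contradicting $(\dagger)$.
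\end{proof}

\begin{proofof}{Theorem \ref{thm-main}}
By Lemma \ref{lemma-HN}, the continuum $X$ is HN and HS, and (3) holds. Since $X$ contains $d$-cubes and $\dim \le \ind$ in compacta, Lemma \ref{lemma-upper} gives $\dim(X) = \ind(X) = d$ and $\Ind(X) \le d+1$.

Let $g_0 : X \to Q$ be the natural map, and let $(K_1,K_2)$ be any cut of $X$ separating the preimages of the left and right sides of $Q$. We show that $L = K_1 \cap K_2$ has $\Ind(L) \ge d$, so that $\Ind(X) = d+1$.

Let $Z = \cl(\ell(K_1)) \cap \cl(\ell(K_2))$. By Lemma \ref{lemma-saturate}(1), $L$ contains $I_s$ for all but countably many $s \in Z$ of positive weight. The set $g_0(K_1) \cap g_0(K_2)$ is a partition in $Q$ between the left and right sides, so it contains a continuum $\Lambda$ joining the top and the bottom. Since $\pi$ is one-to-one over $Q_0$, we have $\widehat\Lambda \subseteq Z$. If uncountably many points of $\Lambda$ lie on no frame, then $L$ contains a $d$-cube. Otherwise, Lemma \ref{lemma-find-corner} gives a corner with $\widehat{h_0} \cup \widehat{h_1} \subseteq Z$, and Lemma \ref{lemma-lower} applies. This proves (1).

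For (2), let $p$ be a crossing of the frames $C_0$ and $C_1$, and let $F_j = X_{C_j}$. Arcs $h_j \subseteq C_j \cap Q$ through $p$ form a corner, and $\widehat{h_j} \subseteq Z_{C_j}$. So $\Ind(F_0 \cup F_1) = d$ by Lemmas \ref{lemma-lower} and \ref{lemma-upper}(3). Each $F_j$ contains $(d-1)$-cubes, so $\Ind(F_j) = d-1$ by Lemma \ref{lemma-upper}(1).
\end{proofof}

\section{Further Remarks}
\label{sec-rem}
Taking $d = 2$, the space $F_0 \cup F_1$ is a one-dimensional HN S-space with $\ind = \Ind = 2$, although $F_0$ and $F_1$ are one-dimensional in all three senses. Here, $\dim = 1$ by the sum theorem for $\dim$, and $\ind = 2$ because $\ind \le 1$ implies $\Ind \le 1$ in compacta.

The set $P$ in Theorem \ref{thm-main} cannot be made any smaller in cardinality:

\begin{remark}
If $X$ is compact, $P \subseteq X$ is finite, and $X \setminus P$ is perfectly normal, then $\ind(X) = \Ind(X)$.
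\end{remark}
\begin{proof}
Assume that $\ind(X) = n < \infty$, and let $A,B$ be disjoint and closed. Take a continuous $\theta : X \to [0,1]$ which is $0$ on $A \cup (P \setminus B)$ and $1$ on $B$. Then $K = \theta\iv[1/3,2/3]$ is a perfectly normal compactum, so $\Ind(K) = \ind(K) \le n$. Any partition in $K$ between $\theta\iv\{1/3\}$ and $\theta\iv\{2/3\}$ is a partition in $X$ between $A$ and $B$.
\end{proof}

Some hypothesis beyond ZFC is also needed:

\begin{proofof}{Corollary \ref{cor-indep}}
Under $\CH$, the space $X$ refutes all the assertions, since HS spaces are countably tight.

By Szentmikl\'ossy \cite{SZ}, $\mathrm{MA} + \neg\CH$ implies that every HS compactum is hereditarily Lindel\"of. It is then perfectly normal, and satisfies (S) and (E).

Larson and Tall \cite{LT} show that if a supercompact cardinal is consistent, then so is the following: every locally compact HN space which contains no perfect preimage of $\omega_1$ is hereditarily paracompact. In a perfect preimage of $\omega_1$, countable sets have compact closure. So, if one were a subspace of a countably tight compactum, it would be closed and hence compact, which is impossible. In their model, then, all countably tight HN compacta are hereditarily paracompact, and satisfy (S) and (E).
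\end{proofof}

Finally, our examples have $\Ind - \ind = 1$. We do not know whether this difference can be larger in an HN compactum, or whether it can be positive in one with $\dim = 1$.

\end{document}
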